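# Heterosymmetric states of large confined quantum droplets at every noninteger angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a rotating, two-dimensional, binary quantum droplet in a harmonic or a quadratic-plus-quartic trap. Numerical work has found that, near certain half-integer values of the angular momentum per particle $\ell$, the lowest-energy state is "heterosymmetric", with different vorticities in the two components. We prove that in a sufficiently large balanced droplet, at fixed compression, this happens at *every* noninteger $\ell$. We obtain the leading-order dispersion relation, and we show that the single-order-parameter model overestimates the energy by an amount that diverges with the atom number. We also treat the case of a fixed angular velocity. There, every ground state of a balanced droplet of any size is exactly phase-locked, under an explicit and very weak energy bound. In contrast, an arbitrarily small population imbalance gives a large droplet heterosymmetric ground states, whose vorticities differ by an unbounded amount.

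## I. Introduction

A Bose mixture with intercomponent attraction can be held against collapse by quantum fluctuations, and it then forms a self-bound liquid [1,2]. These quantum droplets are superfluid, and under rotation they support vortices, surface waves and center-of-mass motion [3,4]. Most studies of their rotation assign one order parameter to both components. The resulting states are called phase-locked.

States with different vorticities in the two components are also known. In repulsive mixtures they appear as coreless vortices [5], and their cores have been analyzed in Ginzburg-Landau theory [6]. With intercomponent attraction they have been found in gases [7] and droplets [8] of unequal masses, and as stationary states of unconfined droplets [9]. The force between vortices in different components of the liquid was computed recently in Ref. [10].

The closest work to ours is that of Nikolaou, Kavoulakis and Ögren [11]. They found numerically that heterosymmetric states can be *yrast* states, that is, states of lowest energy at a given angular momentum, even in a perfectly balanced droplet. In their main example the scaled atom number is $N=200$. Such states occur there for $0.47\le\ell\le0.57$ in a harmonic trap, and near $\ell=0.5$ and $4.5$ in an anharmonic one. The vorticities of their yrast states never differed by more than one unit. None of their heterosymmetric states was a ground state at a fixed angular velocity, and they left open whether this holds in general.

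The question we address is how far the failure of the single-order-parameter model extends. We prove the following for the energy functional of Ref. [11].

1. In a large balanced droplet the yrast states are heterosymmetric at every noninteger $\ell$, in both traps. They lie below all phase-locked states by at least a positive multiple of $\ln N$ (Theorem 1).
2. In a large imbalanced droplet, yrast states with vorticities $(k,0)$ occur for every $k$ (Theorem 2).
3. At a fixed angular velocity, the ground states of a balanced droplet are phase-locked (Theorem 3). Those of a large imbalanced droplet are heterosymmetric in an explicit window of angular velocities (Theorem 4).

The leading-order energy of a vortex in a trapped gas is well known [12], and our lower bound uses the vortex-ball construction of Sandier and Jerrard [13]. The difficulty specific to a droplet is its nonconvex energy. It produces a free surface whose energy, of order $\sqrt N$, far exceeds that of a vortex.

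In Sec. II we define the model and the limit of large droplets. Section III deals with a fixed angular momentum, and Sec. IV with a fixed angular velocity. In Sec. V we discuss the results and their limitations.

## II. Model

We use the dimensionless units of Ref. [11]. For $i=\uparrow,\downarrow$, let $n_i=|\Psi_i|^2$, $n=n_\uparrow+n_\downarrow$ and $s=n_\uparrow-n_\downarrow$. The energy is [2,11]

$$
E[\Psi]=\int\Big[\tfrac12\sum_i|\nabla\Psi_i|^2+Vn+\tfrac D2s^2+f(n)\Big]d^2r,\qquad f(n)=\tfrac12n^2\ln\frac{n}{\sqrt e},\tag{1}
$$

where $D>0$, and the trap is $V=\frac12\omega^2r^2+\frac12\lambda\omega^3r^4$ with $\lambda\ge0$. We have $f'=n\ln n$ and $f''=1+\ln n$. The pressure $P(n)=nf'-f=\frac12n^2(\ln n+\frac12)$ vanishes at $n_0=e^{-1/2}$.

A state is normalized if $\int n_i=N_i$, and we set $N=N_\uparrow+N_\downarrow$. With $\Psi_i=|\Psi_i|e^{i\varphi_i}$, the angular momentum is $L=L_\uparrow+L_\downarrow$, where $L_i=\int n_i\partial_\theta\varphi_i$, and $\ell=L/N$.

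Let $E(L)$ be the infimum of (1) over normalized states with angular momentum $L$. For $N_\uparrow=N_\downarrow$, let $E_{\rm pl}(L)$ be the infimum under the further constraint $\Psi_\uparrow=\Psi_\downarrow$. Removing the phases lowers the energy, so $E(0)$ is the ground-state energy. What we prove about yrast states holds for every normalized state with angular momentum $L$ and energy at most $E(L)+1$.

**Large droplets.** We fix $D$, $\alpha>0$, $\beta\ge0$ and a bulk density difference $\sigma\ge0$. We let the radius $R\to\infty$, with

$$V=U(\rho),\qquad U(\rho)=\alpha\rho^2+\beta\rho^4,\qquad \rho=r/R .$$

The edge density $n_e$ is defined by $P(n_e)=-D\sigma^2/2$. We assume

$$
\sigma<1/e,\qquad n_e>\tfrac12,\qquad f'(n_e)+D\sigma<-\tfrac12e^{-D-1/2}.\tag{2}
$$

The last inequality keeps the excess atoms bound to the liquid. These conditions hold for $\sigma=0$, where $n_e=n_0$, and for all small $\sigma$. For $D=25$ they hold for $\sigma\le0.012$.

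For $0\le\rho\le1$, the Thomas-Fermi density $\bar n(\rho)\ge n_e$ is defined by

$$
f'(\bar n)=f'(n_e)+U(1)-U(\rho).
$$

We also define

$$
\bar n_{\uparrow,\downarrow}=\frac{\bar n\pm\sigma}2,\qquad M_i(\rho)=2\pi\int_\rho^1\bar n_i(t)\,t\,dt,\qquad N_i=R^2M_i(0).
$$

The limit thus keeps $N\omega^2$, $\lambda N^2\omega^3$ and $(N_\uparrow-N_\downarrow)/N=\pi\sigma R^2/N$ fixed, and the Thomas-Fermi density stays bounded. For a balanced droplet in a harmonic trap, every positive value of $N\omega^2$ is covered. The main example of Ref. [11] has $N\omega^2=0.5$.

Differentiation gives

$$
\frac{d\bar n_i}{dM_i}=\frac{\alpha+2\beta\rho^2}{2\pi\,\bar n_i\,f''(\bar n)} ,\tag{3}
$$

which increases strictly with $\rho$. Hence $\bar n_i$ is an increasing, *strictly concave* function of $M_i$, and it is positive at $M_i=0$. It follows that

$$
\bar n_i(\rho)\ge\kappa_iM_i(\rho),\qquad \kappa_i=\bar n_i(0)/M_i(0),\tag{4}
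$$

with equality only at $\rho=0$. Writing $M=N/R^2<\pi\bar n(0)$, we also find

$$
\kappa_\downarrow-\kappa_\uparrow=\frac{2\sigma\,[\pi\bar n(0)-M]}{M^2-\pi^2\sigma^2}>0\qquad(\sigma>0).\tag{5}
$$

We denote by $w_i(\rho)$ the winding number of $\Psi_i$ on the circle $r=\rho R$. "Almost all circles" means all $\rho\in(0,1)$ outside a set whose measure tends to zero as $R\to\infty$. Positive constants $c$ and $C$ do not depend on $R$, or on the parameter $\varepsilon$ used below.

## III. Yrast states of large droplets

### A. Energy and angular momentum of vortices

We first show that a unit vortex in component $i$ at radius $bR$ costs the energy $\pi\bar n_i(b)\ln R$ and carries the angular momentum $R^2M_i(b)$. We also show that no other excitation carries an angular momentum of order $N$ at a comparable cost.

#### 1. The amplitude energy

Let $u=(|\Psi_\uparrow|,|\Psi_\downarrow|)$, $\eta=(\sqrt{\bar n_\uparrow},\sqrt{\bar n_\downarrow})$ and $v=u-\eta$. We extend $\bar n$ by $n_e$ for $\rho>1$, and define

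$$
B(n,m)=f(n)-f(m)-f'(m)(n-m),
$$

$$
W=\tfrac D2(s-\sigma)^2+B(n,\bar n)+[V-U(1)]_+\,n,\qquad K[u]=\int\big(\tfrac12|\nabla u|^2+W\big).
$$

Expanding $W$ shows that $K[u]$ equals $E[u]-\sum_i\mu_i\int n_i$ plus a constant, where $\mu_{\uparrow,\downarrow}=f'(n_e)+U(1)\pm D\sigma$. Let $K_0$ be the infimum of $K$ over normalized amplitudes. Then every normalized state satisfies

$$
E[\Psi]-E(0)=(K[u]-K_0)+F_\uparrow+F_\downarrow,\qquad F_i=\tfrac12\int n_i|\nabla\varphi_i|^2,\tag{6}
$$

and each of the three terms is nonnegative.

We need three pointwise bounds:

$$
W\ge[V-U(1)]_+\,n,\tag{7a}
$$

$$
W\ge c(1-\rho)\sum_i(n_i-\bar n_i)^2\ge c'(1-\rho)|v|^2\quad(\rho<1),\tag{7b}
$$

$$
|n_i\,\partial W/\partial n_i|\le C\big(W+\sqrt{nW}\big).\tag{7c}
$$

For $n\ge\frac12$ they hold because $f''\ge1-\ln2$ there, and because $B$ grows like $n^2\ln n$.

For $n\le\frac12$, we first show that $W_e=\frac D2(s-\sigma)^2+B(n,n_e)$ is at least $cn$. If $\sigma=0$, this holds because $f(n)/n$ decreases strictly on $(0,n_0)$ to the value $f'(n_0)$. If $\sigma>0$ and $n\le\sigma$, then $s\le n$ gives

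$$
W_e\ge n\big[\tfrac n2(D+\ln n-\tfrac12)-f'(n_e)-D\sigma\big]\ge cn .
$$

The last step uses (2), since the first term in the bracket has the minimum $-\frac12e^{-D-1/2}$. In particular $B(\sigma,n_e)>0$. The function $B(\cdot,n_e)$ is concave on $[\sigma,1/e]$ and positive on $[1/e,\frac12]$, so $W_e\ge c$ for $\sigma\le n\le\frac12$.

Next, for $\rho<1$ and $n\le\frac12$,

$$
W-W_e=\int_{n_e}^{\bar n}(t-n)f''(t)\,dt\ge c(1-\rho).
$$

Together with $W_e\ge cn$, this gives all three bounds for $n\le\frac12$.

**Lemma 1.** *Suppose that $K[u]\le CR$ and $\int u_i^2=N_i+m_i$, with $|m|\le CR^{3/2}$. Normalizing $u$ by constant factors changes $K$ by at most $C'R^{-1/2}|m|$.*

*Proof.* Consider $e^{t\tau_i}u_i$ for $0\le t\le1$, where $e^{\tau_i}$ are the normalizing factors, so that $|\tau|\le C|m|/R^2$. By (7c) and the Cauchy-Schwarz inequality,

$$|dK/dt|\le C|\tau|(K+R\sqrt K)\le C|\tau|(R^{1/2}K+R^{3/2}).$$

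Since $|\tau|R^{1/2}\le C$, Gronwall's inequality keeps $K\le CR$. Thus $|dK/dt|\le C|\tau|R^{3/2}$. ∎

Take $u=\eta$ for $r<R$, decreasing linearly to zero at $r=R+1$. Lemma 1 then gives $K_0\le CR$.

This bound is too crude to resolve a vortex. The next lemma shows that the defects in the bulk are controlled by the *excess* energy $K[u]-K_0$, with no information needed about the surface.

**Lemma 2.** *Let $u$ be normalized, with $K[u]\le CR$. Let $(\ln R)^{-6}\le\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant, and set $g=(|v|-\varepsilon)_+$. For large $R$ there is a radius $a\in[(1-2\varepsilon)R,(1-\varepsilon)R]$ such that*

$$
J\equiv\int_{r<a}(g+g^2)+\int_{r<a,\;|v|>2\varepsilon}|\nabla v|^2\le C\varepsilon^{-2}(K[u]-K_0)+C\varepsilon^{-4}.\tag{8}
$$

*There is also an amplitude $\tilde u$ with $|\tilde u-\eta|\le\varepsilon$ for $r<a$ and $K[\tilde u]\le K[u]+C\varepsilon^{-2}$, whose atom numbers differ from $N_i$ by at most $C(J+\varepsilon^{-3})$.*

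*Proof.* The stated range of radii contains about $\varepsilon R$ disjoint shells of unit width. One of them, $a<r<a+1$, contributes at most $C/\varepsilon$ to $K[u]$. Put

$$Tv=v\min(1,\varepsilon/|v|),\qquad \tilde u=u-\chi\,(v-Tv),$$

where $\chi(r)$ falls linearly from $1$ to $0$ across this shell. We compare $K[\tilde u]$ with $K[u]$ in three steps.

*The shell.* Here $\tilde u=\eta+tv$ with $0\le t\le1$. By (7b) and the growth of $W$ at large $|v|$, both $|v|^2$ and $W(\tilde u)$ are at most $C\varepsilon^{-1}W(u)$. The shell therefore contributes at most $C\varepsilon^{-2}$ to $K[\tilde u]$.

*The potential term for $r<a$.* Only the set $A=\{r<a,\ |v|>\varepsilon\}$ is affected. The Hessian of $W$ at $\eta$ is uniformly positive. Hence, for $|v|$ below a small constant $\delta_0$, we have $W(u)-W(\tilde u)\ge c(|v|^2-\varepsilon^2)$. For $|v|\ge\delta_0$, we have $W(u)\ge c\varepsilon|v|^2$ and $W(\tilde u)\le C\varepsilon^2$. In both cases

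$$W(u)-W(\tilde u)\ge c\varepsilon(|v|^2-\varepsilon^2)\ge c\varepsilon^2(g+g^2).$$

*The gradient term for $r<a$.* On $A$ we have $|\nabla Tv|\le(\varepsilon/|v|)|\nabla v|$. Thus $|\nabla v|^2-|\nabla Tv|^2$ is nonnegative, and it is at least $\frac34|\nabla v|^2$ where $|v|>2\varepsilon$. Moreover $|\nabla\eta|\le C/R$, and (7b) gives $|A|\le C\varepsilon^{-3}R$. The cross term with $\nabla\eta$ is therefore at most $CR^{-1}|A|^{1/2}R^{1/2}\le C\varepsilon^{-3/2}$.

Adding the three contributions,

$$K[\tilde u]\le K[u]-c\varepsilon^2J+C\varepsilon^{-2}.$$

The densities change by at most $C(g+g^2)\le C|v|^2/\varepsilon$. The change $m$ of the atom numbers thus obeys both $|m|\le C(J+\varepsilon^{-3})$ and $|m|\le C\varepsilon^{-2}R$. Lemma 1 now gives

$$K_0\le K[\tilde u]+CR^{-1/2}(J+\varepsilon^{-3}).$$

Since $R^{-1/2}\ll\varepsilon^2$, the last two displayed inequalities imply (8). ∎

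#### 2. Lower bound

We use the ball construction [13] in the following form. Suppose we are given finitely many disjoint closed discs of total radius $r_0$, and a number $r_1>2r_0$. Then they can be covered by disjoint closed discs $Q$ of total radius $r_1$ with the following property. If $e^{i\varphi}$ is smooth on $Q$ outside the original discs, and has winding number $d$ on $\partial Q$, then

$$
\tfrac12\int_{Q\setminus\text{original discs}}|\nabla\varphi|^2\ge\pi|d|\ln\frac{r_1}{2r_0}.\tag{9}
$$

**Proposition 1.** *Let $\Psi$ be normalized, with $E[\Psi]-E(0)\le C\ln^2R$. For each component there are finitely many integers $d_k\ne0$ and radii $b_k\in[0,1)$ such that*

$$
F_i\ge[1-o(1)]\,\pi\ln R\,\sum_k|d_k|\,\bar n_i(b_k),\tag{10}
$$

$$
L_i=R^2\sum_kd_kM_i(b_k)+O(R^2/\ln^2R).\tag{11}
$$

*On almost all circles, $\Psi_i$ has no zero and $w_i(\rho)=\sum_{b_k<\rho}d_k$.*

*Proof.* We may take $\Psi$ smooth. Indeed, approximation in the energy norm changes $E$, $F_i$ and $L_i$ arbitrarily little, and it is uniform on all circles outside a set of radii of arbitrarily small measure.

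Set $\varepsilon=(\ln R)^{-6}$. By (6) and (8), $J\le(\ln R)^C$. Inside $r<a$, the set $\{-v_i>2\varepsilon\}$ has area at most $J/\varepsilon$, and the integral of $|\nabla v_i|$ over it is at most $2J/\varepsilon$. The coarea formula and Sard's theorem give a regular level $t\in(2\varepsilon,3\varepsilon)$ at which $\{-v_i=t\}$ has length at most $CJ/\varepsilon^2$.

Let $S=\{-v_i\ge t,\ r\le a\}$. The divergence theorem for the field $\mathbf r/a$ bounds the part of $\partial S$ on $r=a$ by the above length plus $2|S|/a$. The perimeter of $S$ is therefore at most $(\ln R)^C$. Hence $S$ can be covered by disjoint discs of total radius $r_0\le(\ln R)^C$.

Apply (9) with $r_1=\varepsilon R$. Keep the discs that have a nonzero winding number $d_k$ and whose centers lie at radii $b_kR<(1-4\varepsilon)R$. These discs are contained in $r<a$. On each of them, $n_i\ge\bar n_i(b_k)-C\varepsilon$ outside $S$. Since $\ln(r_1/2r_0)\ge\ln R-C\ln\ln R$, we obtain (10). In particular $\sum|d_k|\le C\ln R$.

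Let $\Gamma$ be the union of the circles with $\rho<1-5\varepsilon$ that meet none of the discs $Q$. The excluded values of $\rho$ have measure at most $7\varepsilon$. On $\Gamma$ we have $n_i\ge c$, and the winding numbers are as stated. Therefore

$$
\int_\Gamma\bar n_i\,\partial_\theta\varphi_i=R^2\Big[\sum_kd_kM_i(b_k)+O(\varepsilon\ln R)\Big].
$$

By (7b), $\int_\Gamma(n_i-\bar n_i)^2\le CR/\varepsilon$. Replacing $\bar n_i$ by $n_i$ in the last integral thus changes it by at most $CR(RF_i/\varepsilon)^{1/2}$, which is negligible.

The same estimate shows that at most $C\varepsilon R^2$ atoms lie outside $\Gamma$. By (7a), $\int_{r>2R}r^2n\le CR^2K[u]\le CR^3$. Hence $\int_{\Gamma^c}r^2n_i\le C\varepsilon R^4$, and

$$
\Big|\int_{\Gamma^c}n_i\,\partial_\theta\varphi_i\Big|\le(2F_i)^{1/2}(C\varepsilon R^4)^{1/2}\le CR^2/\ln^2R .
$$

This proves (11). The last estimate includes all motion of the surface and of any gas around the droplet. ∎

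Now suppose that $L=\Lambda R^2$ with $\Lambda$ fixed, and that $E[\Psi]-E(0)\le C\ln R$. Then $\sum|d_k|$ is bounded, and we regard each vortex as $|d_k|$ unit vortices. Along a subsequence their number, their signs $\varsigma_k$ and their components $i_k$ are constant, and their radii converge to $b_k\in[0,1]$. This *limit configuration* satisfies

$$
\sum_k\varsigma_kM_{i_k}(b_k)=\Lambda,\qquad \pi\sum_k\bar n_{i_k}(b_k)\le\liminf\frac{E[\Psi]-E(0)}{\ln R}.\tag{12}
$$

#### 3. Upper bound

**Proposition 2.** *Let $\mathbf y_1,\dots,\mathbf y_p$ be points of the open unit disc, assigned to components $i_k$. Assume that points of the same component are distinct, and let $b_k=|\mathbf y_k|$. There are normalized states with*

$$
E-E(0)\le\pi\ln R\Big[\sum_k\bar n_{i_k}(b_k)+o(1)\Big],\qquad L=R^2\Big[\sum_kM_{i_k}(b_k)+o(1)\Big].\tag{13}
$$

*Moreover, for any $b_k\in[0,1)$ and any fixed $\Lambda$ with $0<\Lambda<\sum_kM_{i_k}(b_k)$, the energy bound in (13) holds for $E(\Lambda R^2)$.*

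*Proof.* Fix a small $\varepsilon$, and apply Lemma 2 to an amplitude with $K[u]\le K_0+1$. Then $K[\tilde u]-K_0$ and the errors in the atom numbers are bounded independently of $R$.

In the disc of unit radius around $R\mathbf y_k$, replace $\tilde u_{i_k}$ by

$$\min\big(\tilde u_{i_k},\,A_0|\mathbf r-R\mathbf y_k|\big),\qquad A_0=1+\max|\eta| .$$

This changes the atom numbers by $O(1)$ and raises $K$ by at most $O(1)$. Normalize using Lemma 1. Give component $i$ the phase $\sum_{i_k=i}\arg(\mathbf r-R\mathbf y_k)$.

At a distance $d$ from one of its vortices, with $1<d<cR$, a component has

$$|\nabla\varphi_i|\le 1/d+C/R,\qquad n_i\le\bar n_i(b_k)+C\varepsilon+Cd/R .$$

The cores contribute $O(1)$ to $F_i$. So does the remaining region, where $|\nabla\varphi_i|\le C/R$. Equation (6) then gives the energy bound, with an error $C\varepsilon\ln R$.

For the angular momentum, the integral of $\bar n_i\partial_\theta\varphi_i$ over $r<R$ is exactly $R^2\sum_{i_k=i}M_i(b_k)$. For $r<a$, outside the cores, $|n_i-\bar n_i|\le C\varepsilon$. The region $r>a$ holds $O(\varepsilon R^2)$ atoms, and $|\partial_\theta\varphi_i|\le C$ there. The total error in $L$ is thus $O(\varepsilon R^2)$. Letting $\varepsilon\to0$ slowly proves (13).

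The estimates are uniform along a continuous path of such configurations, and $L$ varies continuously along it. For the last statement, shift the points slightly outward onto distinct rays. Then move them outward until $\sum M_{i_k}<\Lambda$. The sum $\sum\bar n_{i_k}$ only decreases, and at some point of the path $L=\Lambda R^2$ exactly. ∎

For $\sigma=0$ we may start from an amplitude with equal components, because replacing $u$ by $(|u|,|u|)/\sqrt2$ does not raise $E$. Using the same points in both components then gives phase-locked trial states.

### B. Heterosymmetric vortex states of balanced droplets

Let $\sigma=0$. We label a circle by the fraction $x=M_i(\rho)/M_i(0)$ of the atoms that lie outside it, and write $\nu(x)=\bar n(\rho)$. By (3), $\nu$ is increasing and strictly concave on $[0,1]$, with $\nu(0)=n_0$. In a harmonic trap, integrating $dP=-\bar n\,dU$ gives

$$
\nu^2\ln(\nu\sqrt e)=x\,N\omega^2/\pi .
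$$

With $\lfloor t\rfloor$ and $\{t\}$ denoting the integer and fractional parts of $t$, we define

$$
h(t)=\lfloor t\rfloor\,\nu(1)+\nu(\{t\}).
$$

**Theorem 1.** *Fix any noninteger $\ell>0$, and let $R\to\infty$.*

*(a) If $2\ell$ is not an integer, then*

$$
E(\ell N)-E(0)=\tfrac\pi4\,[h(2\ell)+o(1)]\ln N.\tag{14}
$$

*If $2\ell$ is an integer, the coefficient in brackets lies between $h(2\ell)-n_0$ and $h(2\ell)$, up to $o(1)$.*

*(b) The phase-locked energy is*

$$
E_{\rm pl}(\ell N)-E(0)=\tfrac\pi4\,[2h(\ell)+o(1)]\ln N,\tag{15}
$$

*and $2h(\ell)>h(2\ell)$.*

*(c) In every yrast state, on almost all circles,*

$$
w_\uparrow+w_\downarrow=\begin{cases}\lfloor2\ell\rfloor+1,&x<\{2\ell\},\\ \lfloor2\ell\rfloor,&x>\{2\ell\}.\end{cases}\tag{16}
$$

*In particular, $w_\uparrow\ne w_\downarrow$ on circles that hold at least a fraction $2\,\mathrm{dist}(\ell,\mathbb Z)-o(1)$ of the atoms.*

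*Proof.* A unit vortex at $x$, in one component, costs $\frac\pi4\nu(x)\ln N$ and carries the angular momentum $Nx/2$. Put $t=2\ell$. Take $\lfloor t\rfloor$ vortices at the center and one at an $x$ slightly above $\{t\}$. Proposition 2 then gives the upper bound $h(t)$ in (a).

For the lower bound, consider a limit configuration of $p$ unit vortices. By (12) it satisfies $\sum\varsigma_kx_k=t$, and hence $p\ge t$. Set

$$\gamma=\nu-n_0,\qquad G(t)=\lfloor t\rfloor\gamma(1)+\gamma(\{t\}).$$

The function $G$ is continuous and strictly increasing. If two of the $x_k$ lie in $(0,1)$, moving them apart at a fixed sum strictly lowers $\sum\gamma(x_k)$, by concavity. Therefore

$$
\sum_k\nu(x_k)=p\,n_0+\sum_k\gamma(x_k)\ge p\,n_0+G\Big(\sum_kx_k\Big)\ge p\,n_0+G(t).\tag{17}
$$

Equality requires that at most one $x_k$ lie in $(0,1)$, and that all negative vortices have $x_k=0$.

If $p\ge\lfloor t\rfloor+1$, the right side of (17) is at least $h(t)$. The only other possibility is that $p=t$ is an integer. Then all vortices are positive and central, and the sum equals $h(t)-n_0$. This proves (a).

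For yrast states, the upper bound shows that either this last possibility occurs or (17) is an equality. In both cases, apart from vortices at the edge, the limit configuration has $\lfloor t\rfloor$ positive vortices at the center and, if $\{t\}>0$, one at $x=\{t\}$. Every subsequence has a further subsequence with this limit, which gives (16).

If $\{\ell\}<\frac12$, the sum (16) is odd for $x<2\{\ell\}$. If $\{\ell\}\ge\frac12$, it is odd for $x>2\{\ell\}-1$. An odd sum forces $w_\uparrow\ne w_\downarrow$, which proves (c).

In a phase-locked state, each component has the same vortices and carries $L/2$. The same upper and lower bounds then apply to each component with $t=\ell$, which gives (15). Finally, with $y=\{\ell\}\in(0,1)$,

$$
2h(\ell)-h(2\ell)=\begin{cases}2\nu(y)-\nu(2y),&y<\frac12,\\ 2\nu(y)-\nu(1)-\nu(2y-1),&y\ge\frac12.\end{cases}
$$

By strict concavity, the first expression exceeds $n_0$ and the second is positive. ∎

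The mechanism is that an off-center vortex costs more energy per unit of angular momentum than a central one. A phase-locked state at noninteger $\ell$ needs an off-center vortex in each component. The mixture can use a single one instead. The parameter $D$ affects the vortex cores, but it does not enter Eqs. (14) and (15).

### C. Heterosymmetric vortex states of imbalanced droplets

For $\sigma>0$, Eq. (5) shows that the majority component carries angular momentum more cheaply than the minority component.

**Theorem 2.** *Let $\sigma>0$, let $k\ge1$ be an integer, and let $0<\rho_0<1$. For every sufficiently small fixed $\zeta>0$, the yrast states with $L=(k-\zeta)N_\uparrow$ have $(w_\uparrow,w_\downarrow)=(k,0)$ on almost all circles with $\rho>\rho_0$.*

*Proof.* By decreasing $\rho_0$, we may assume that $(k+1)M_\uparrow(\rho_0)>kM_\uparrow(0)$. Apply Proposition 2 with $k$ central vortices in component $\uparrow$. Together with (12), it shows that every limit configuration obeys

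$$
\sum_j\big[\bar n_{i_j}(b_j)-\kappa_\uparrow\varsigma_jM_{i_j}(b_j)\big]\le\zeta\,\bar n_\uparrow(0).
$$

By (4) and (5), each bracket is nonnegative. It is continuous in $b_j\in[0,1]$, and it vanishes only for a positive, central vortex in component $\uparrow$. For small $\zeta$, all vortices are therefore positive, belong to $\uparrow$, and have $b_j<\rho_0$. Their number $p$ satisfies

$$pM_\uparrow(\rho_0)\le(k-\zeta)M_\uparrow(0)\le pM_\uparrow(0).$$

For $\zeta<1$ this forces $p=k$. ∎

## IV. Ground states at fixed angular velocity

We now minimize $E_\Omega=E-\Omega L$ over normalized states. We assume that $\lambda>0$ or $|\Omega|<\omega$, so that $V_\Omega=V-\frac12\Omega^2r^2$ is confining. Minimizers then exist by the direct method. By standard elliptic theory they are $C^2$, they decay exponentially together with their gradients, and they solve

$$
\big[\tfrac12(-i\nabla-\mathbf A)^2+V_\Omega\pm Ds+f'(n)\big]\Psi_i=\mu_i\Psi_i,\qquad\mathbf A=\Omega\,\hat z\times\mathbf r.\tag{18}
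$$

The upper sign refers to $\uparrow$, and $\mu_i$ now denote the Lagrange multipliers.

### A. Phase-locked ground states of balanced droplets

The next result does not require a large droplet. Let $e_\Omega=N^{-1}\min E_\Omega-\min V_\Omega$.

**Theorem 3.** *Let $N_\uparrow=N_\downarrow$ and $D>1$, and suppose that*

$$
(4D+6)(e_\Omega+3)\le(D-1)\,e^{D-1}.\tag{19}
$$

*Then every ground state has $\Psi_\downarrow=e^{i\vartheta}\Psi_\uparrow$, with a constant $\vartheta$.*

For $D=25$, condition (19) holds whenever $e_\Omega\le5\times10^9$. For comparison, $e_\Omega\le E(0)/N-\min V_\Omega$, which is at most of order one for the parameters of Ref. [11].

*Proof. Density bound.* Shift $V_\Omega$ so that its minimum is zero. Equation (18) implies

$$\tfrac14\nabla^2n\ge[V_\Omega+f'(n)-\max_i\mu_i]\,n+Ds^2.$$

At the maximum of $n$, this gives $f'(n)\le\max_i\mu_i$.

Let $\mathcal T\ge0$ be the contribution to $E_\Omega$ of the first two terms in (18). Let $\tilde f=f+n/(2\sqrt e)$, which is nonnegative. Then $\mathcal T+\int\tilde f\le N(e_\Omega+\frac13)$. Considering $n$ above and below $e^{3/2}$ gives $n^2\le2\tilde f+\frac92n$. We also have $n^2(\ln n)_+\le2\tilde f+\frac12n^2$. Multiplying (18) by $\Psi_i^*$ and integrating, we obtain

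$$
\tfrac12N\mu_i\le\mathcal T+D\int n^2+\int n^2(\ln n)_+\le(2D+3)\,N(e_\Omega+3).
$$

By (19), $\mu_i\le f'(e^{D-1})$. Hence $n\le e^{D-1}$ everywhere.

*Equal densities.* We use the standard device of comparing a state with its two doubled components. The following identity is exact:

$$
E_\Omega[\Psi_\uparrow,\Psi_\downarrow]=\tfrac12E_\Omega[\Psi_\uparrow,\Psi_\uparrow]+\tfrac12E_\Omega[\Psi_\downarrow,\Psi_\downarrow]+\int q,
$$

where

$$
q=\tfrac D2s^2+f(n)-\tfrac12\big[f(n+s)+f(n-s)\big]=\int_0^{|s|}(|s|-t)\big[D-1-\tfrac12\ln(n^2-t^2)\big]dt .
$$

By the density bound, $q>0$ wherever $s\ne0$. Both doubled states are normalized. Minimality therefore forces $s\equiv0$, and both doubled states are ground states. They have the same density and the same energy, so $\mu_\uparrow=\mu_\downarrow$.

*Equal phases.* The currents $\mathbf j_i=n_i(\nabla\varphi_i-\mathbf A)$ are $C^1$ and divergence-free in the whole plane. The real part of (18) gives $|\mathbf j_\uparrow|=|\mathbf j_\downarrow|$. Hence $\mathbf j_\pm=\mathbf j_\uparrow\pm\mathbf j_\downarrow$ are orthogonal. Write $\mathbf j_+=\hat z\times\nabla\psi$, where $\psi$ is $C^2$ and tends to a constant at infinity.

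Suppose first that $\psi$ is not constant. By Sard's theorem, some annulus is foliated by closed regular level curves of $\psi$, and $n>0$ on it. Since $\mathbf j_-=n_\uparrow\nabla(\varphi_\uparrow-\varphi_\downarrow)$ is orthogonal to $\mathbf j_+$, the relative phase on the annulus is a function $H(\psi)$.

The flux of $\mathbf j_-$ through one of these curves vanishes. Up to a sign, it equals $H'(\psi)\oint n_\uparrow|\nabla\psi|$. So $H'=0$, and $\Psi_\downarrow=e^{i\vartheta}\Psi_\uparrow$ on an open set. Both functions solve the same linear elliptic equation, so unique continuation extends this equality to the plane.

Suppose instead that $\psi$ is constant. Then $\nabla(\varphi_\uparrow+\varphi_\downarrow)=2\mathbf A$ where $n>0$, and taking the curl gives $\Omega=0$. In that case $(|\Psi_\uparrow|,|\Psi_\downarrow|)$ is also a ground state, so it is strictly positive by the maximum principle. Since $F_\uparrow=F_\downarrow=0$, both phases are constant. ∎

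The density $e^{D-1}$ in this proof is the one at which, according to Ref. [10], the long-range force between vortices of different components turns from attractive to repulsive.

### B. Heterosymmetric ground states of imbalanced droplets

We return to large droplets, and define

$$
\Omega_i=\frac{\pi\kappa_i\ln R}{R^2}=\frac{\pi\,\bar n_i(0)\ln R}{N_i}.
$$

By (5), $\Omega_\uparrow<\Omega_\downarrow$ for every $\sigma>0$.

**Theorem 4.** *Let $\sigma>0$ and $\Omega=\pi\kappa R^{-2}\ln R$, with a fixed $\kappa\in(\kappa_\uparrow,\kappa_\downarrow)$. As $R\to\infty$, every ground state has $w_\downarrow=0$ on almost all circles. On the same circles the average of $w_\uparrow$, weighted by the density $\bar n_\uparrow$, tends to infinity. Moreover, $L_\downarrow/N_\downarrow\to0$ and $L_\uparrow/N_\uparrow\to\infty$.*

*Proof.* For large $R$ we have $\Omega<\omega$, so a ground state exists. Let $X=E[\Psi]-E(0)$. Comparison with the nonrotating ground state gives $X\le\Omega L$. By (6) and (7a),

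$$L^2\le2X\int r^2n\le CX(R^4+R^2X).$$

Hence $X\le C(1+X/R^2)\ln^2R$, and so $X\le C\ln^2R$. Proposition 1 therefore applies.

Replacing $\Psi_\downarrow$ by $|\Psi_\downarrow|$ cannot lower $E_\Omega$, so $F_\downarrow\le\Omega L_\downarrow$. By (10) and (11), the vortices of the minority component satisfy

$$
\sum_k|d_k|\,\big\{[1-o(1)]\,\bar n_\downarrow(b_k)-\kappa M_\downarrow(b_k)\big\}\le C/\ln^2R .
$$

Since $\kappa<\kappa_\downarrow$, Eq. (4) bounds each brace below by a positive constant. The sum is therefore empty for large $R$. This gives $w_\downarrow=0$ and $L_\downarrow=o(R^2)$.

Since $\kappa>\kappa_\uparrow$, we have $\bar n_\uparrow(b)-\kappa M_\uparrow(b)\le-c$ for all small $b$. Fix any $p$, and use (13) with $p$ majority vortices near the center. For large $R$ this gives

$$-\Omega L\le X-\Omega L\le-c\,p\ln R ,$$

with $c$ independent of $p$. Thus $L/R^2\to\infty$, and hence $L_\uparrow/N_\uparrow\to\infty$. By the proof of (11), $L_\uparrow/N_\uparrow$ differs by $o(1)$ from the weighted average of $w_\uparrow$. ∎

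For a small imbalance, Eq. (5) gives the relative width of this window as

$$
\frac{\Omega_\downarrow-\Omega_\uparrow}{\Omega_\uparrow}\simeq2\,\frac{N_\uparrow-N_\downarrow}{N}\Big[1-\frac{N}{\pi R^2\bar n(0)}\Big].
$$

The window requires both an imbalance and a nonuniform density profile.

## V. Discussion and summary

We have determined the leading-order dispersion relation of a large, balanced, confined droplet while keeping both order parameters. Heterosymmetric yrast states occur at every noninteger $\ell$, in a harmonic as well as in an anharmonic trap. The isolated windows found in Ref. [11] for $N=200$ are thus replaced, in this limit, by the whole angular-momentum axis apart from the integers. The error of the single-order-parameter model grows like $\ln N$, which is the order of the excitation energy itself.

At a fixed angular velocity the answer depends on the populations. For a balanced droplet obeying (19), the single-order-parameter model gives all the ground states exactly. This explains why no heterosymmetric global minimum was found for the balanced droplets of Ref. [11]. For any fixed nonzero imbalance obeying (2), a large enough droplet does have heterosymmetric global minima. In imbalanced droplets the difference of the vorticities is unbounded, both at fixed angular momentum and at fixed angular velocity.

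Our results have three limitations. First, Theorems 1, 2 and 4 are asymptotic, and their corrections decay only logarithmically. We give no numerical value of $N$ beyond which they apply, and the convergence is not claimed to be uniform in $\ell$ or $\sigma$. Second, for a balanced droplet the leading-order energy fixes $w_\uparrow+w_\downarrow$, but not how the central vortices are shared between the components. Third, we keep $N\omega^2$ fixed, so we do not locate the crossover to center-of-mass motion in much weaker traps. The first two points call for an expansion of the energy to order unity, where the core structure and the value of $D$ enter.
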